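\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[british]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\om}{\omega}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator{\vol}{vol}

\title{Sharp asymptotics for monochromatic cycle partitions\\ of complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Answering a question of Erd\H{o}s, Gy\'arf\'as and Pyber, Haxell proved that the number of monochromatic cycles needed to partition an $r$-edge-coloured $K_{n,n}$ is bounded in terms of $r$. We determine this number asymptotically. When $n$ is large compared with $r$, we show that $r\log r+O(r\log\log r)$ cycles always suffice, and that some colourings need $r\log r-O(r\log\log r)$, even if paths are allowed. The best bounds in the literature were $\Omega(r\log r)$ and $4r^2$. It follows that large $r$-edge-coloured complete graphs can be partitioned into $(1+o(1))r\log r$ monochromatic cycles, which improves the bound $100r\log r$ of Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi.
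\end{abstract}

\section{Introduction}

How many monochromatic cycles does it take to partition the vertices of an edge-coloured graph?\footnote{As usual in this area, a single vertex and a single edge count as cycles. Logarithms are natural.} Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP} discovered that for complete graphs the answer depends only on the number $r$ of colours. They proved a bound of $O(r^2\log r)$ and conjectured that $r$ cycles are enough. This is true for $r=2$, by a theorem of Bessy and Thomass\'e~\cite{BT}, but Pokrovskiy~\cite{Pok} showed that it fails for every $r\ge3$. Recently, Li and Wang~\cite{LW} found colourings that need $(1-o(1))r\log\log r$ cycles. From above, Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS} proved that $100r\log r$ cycles suffice when the graph is large.

The problem has since been studied for many other host graphs. Kor\'andi, Lang, Letzter and Pokrovskiy~\cite{KLLP} showed that a minimum degree slightly above half the number of vertices guarantees a partition into $O(r^2)$ cycles, and that this order is best possible. Di Braccio and Patel~\cite{DP} determined, up to a factor $\log r$, how the number falls as the minimum degree grows. Our subject is the balanced complete bipartite graph $K_{n,n}$, for which the question was already raised in~\cite{EGP}.

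Haxell~\cite{Hax} answered it by showing that $O((r\log r)^2)$ cycles partition any $r$-edge-coloured $K_{n,n}$. Peng, R\"odl and Ruci\'nski~\cite{PRR} lowered this to $O(r^2\log r)$, and Lang and Stein~\cite{LS} obtained $4r^2$ for large $n$. In the other direction, Pokrovskiy~\cite{Pok} gave colourings that need $2r-1$ monochromatic paths and conjectured that this is the truth for paths. For three colours, Lang, Schaudt and Stein~\cite{LSS} confirmed it up to $o(n)$ uncovered vertices. The conjecture was disproved by Li and Wang~\cite{LW}, whose lower bound is $\Omega(r\log r)$, and Liu and Wu~\cite{LiuWu} showed that it fails already for $r=4$.

Our main result gives an upper bound of order $r\log r$ with leading constant $1$.

\begin{thm}\label{thm:main}
There is a constant $C$ such that the following holds for every sufficiently large $r$ and every $n\ge n_0(r)$. Every $r$-edge-coloured $K_{n,n}$ can be partitioned into at most
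\[ r\log r+Cr\log\log r \]
monochromatic cycles.
\end{thm}

The leading term cannot be improved, even for paths.

\begin{prop}\label{prop:lower}
For every sufficiently large $r$ and every $n\ge n_0(r)$, there is an $r$-edge-colouring of $K_{n,n}$ in which every partition into monochromatic paths has at least $r\log r-3r\log\log r-5r$ paths.
\end{prop}

Thus the cycle partition number and the path partition number of large complete bipartite graphs are both $(1+o(1))r\log r$. The colouring in Proposition~\ref{prop:lower} labels vertices by injections. This device is due to Li and Wang~\cite{LW}, and is a relative of the labelling by rainbow matchings in~\cite{KLLP}. Our part in the proposition is only to tune the parameters so that the constant is $1$.

A complete graph contains a balanced complete bipartite graph that misses at most one vertex, so we also improve the bound of~\cite{GRSS}.

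\begin{cor}\label{cor:complete}
For every sufficiently large $r$ and every $n\ge n_1(r)$, every $r$-edge-coloured $K_n$ can be partitioned into $r\log r+O(r\log\log r)$ monochromatic cycles.
\end{cor}

We do not claim that the constant in Corollary~\ref{cor:complete} is optimal. Our results also leave open the second-order term for $K_{n,n}$, and they do not apply when $n$ is small.

\section{Overview}

By {\L}uczak's connected matchings method~\cite{Luc} and the absorbing strategy of~\cite{EGP,Hax}, it suffices to find few monochromatic components of an almost complete bipartite reduced graph whose union contains an almost perfect matching. The idea that we take from~\cite{KLLP} is to choose components that are \emph{robustly} matchable, and to correct the imbalances caused by the rest of the construction with $b$-matchings. In~\cite{KLLP} this is achieved by keeping all large components, of which there can be order $r^2$. We instead build a \emph{reservoir} from only $r$ robustly matchable pieces. Each side of the reservoir can take up vertices from the opposite side of the graph, and we call this \emph{draining}. Once the uncovered proportion is a little below $1/r$, we can drain the rest with $2r$ components.

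The difficulty is to reach this proportion with $(1+o(1))r\log r$ components. Greedily removing connected matchings may cover only about a $1/(2r)$ fraction of the remaining vertices in each step (see~\cite{BLS}), which would cost $2r\log r$ components. Draining has rate $1/r$, but it treats one side at a time, so it loses the same factor.

Some component does contain a $1/r$ fraction of \emph{all} remaining vertices, by a lemma of Gy\'arf\'as~\cite{Gya}. It may have no large matching. However, we can extract from it a \emph{block} of essentially that size, in which any subset of relative size $1/(4\log^2 r)$ can be covered by a matching. We therefore remove blocks at rate $1/r$ and postpone matching them. Afterwards, we show that $O(r\log\log r)$ further components drain all but a small fraction of \emph{every} block at once. What is left of each block is then matched inside it. Finally, we balance the pieces of the reservoir with $O(r)$ more components.

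\section{Preliminaries}

\subsection{Notation}

Throughout, $r$ is sufficiently large and $\ell=\log r$. The constants in the $O(\cdot)$ notation are absolute. We write $a\ll b$ when $a$ is small enough as a function of $b$ and of the parameters to its right. The neighbourhood of $v$ in colour $c$ is $N_c(v)$. From now on, a \emph{component} is a connected component of one colour class.

A bipartite graph with parts $X$ and $Y$ of size $m$ is \emph{$\delta$-complete} if its minimum degree is at least $(1-\delta)m$. A \emph{weighting} is a non-negative real function $f$ on the vertices. We put $f(S)=\sum_{v\in S}f(v)$, and call $|f|=f(X\cup Y)$ the \emph{mass} of $f$. Inequalities between weightings are pointwise.

\subsection{Regularity}

A pair $(V,W)$ is \emph{$\eps$-regular} if its density differs by at most $\eps$ from that of $(V',W')$ whenever $V'\subset V$ and $W'\subset W$ have sizes at least $\eps|V|$ and $\eps|W|$. If its density is at least $d$, we call $v\in V$ \emph{typical} when it has at least $(d-\eps)|W|$ neighbours in $W$. At most $\eps|V|$ vertices of $V$ are not typical.

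We use three standard facts, which are special cases of Lemmas 3.2, 3.4 and 3.1 in~\cite{KLLP}, respectively. In all three, $1/n\ll1/M\ll\eps\ll d\ll1/r$.

\begin{lem}[Regularity lemma]\label{lem:reg}
In every $r$-edge-coloured $K_{n,n}$ there are disjoint clusters of a common size $N$, with $m\le M$ clusters in each part and $mN\ge(1-2\eps)n$, and a $3rd$-complete $r$-edge-coloured bipartite graph $R$ on the clusters, with the following property. For each edge of $R$, of colour $c$ say, the two clusters form an $\eps$-regular pair of density at least $d$ in a subgraph of colour $c$.
\end{lem}

\begin{lem}[Connecting paths]\label{lem:connect}
In the setting of Lemma~\ref{lem:reg}, let $e$ and $e'$ be edges of one component of $R$, of colour $c$. Let $v$ and $v'$ be distinct typical vertices of the corresponding pairs. Let $Z$ be a set of other vertices, with at most $dN/2$ in each cluster. Then there is a $v$-$v'$-path of colour $c$ that has at most $4m$ vertices and avoids $Z$.
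\end{lem}

\begin{lem}[Long paths]\label{lem:long}
Let $(V_1,V_2)$ be the pair corresponding to an edge of $R$. Let $U_i\subset V_i$ satisfy $|U_1|=|U_2|\ge N/2$, and let $v_i\in U_i$ have at least $dN/2$ neighbours in $U_{3-i}$, for $i=1,2$. Then $(U_1,U_2)$ contains a $v_1$-$v_2$-path missing at most $25\eps N$ vertices of each $U_i$. If $(U_1,U_2)$ has minimum degree at least $dN/2$, the path can be chosen to be spanning.
\end{lem}

\subsection{Fractional $b$-matchings}

A \emph{fractional matching} is a non-negative function $\om$ on the edges. Its \emph{size} is the sum of its values, and its \emph{degree function} is $\partial\om(v)=\sum_{e\ni v}\om(e)$. If $\partial\om=b$, we call $\om$ a \emph{$b$-matching}. A subgraph \emph{carries} $\om$ if it contains the support of $\om$.

We need two classical facts about bipartite graphs (see~\cite{Sch}). The first is Hall's theorem for weightings: if $b(X)=b(Y)$, then a $b$-matching exists if and only if $b(N(A))\ge b(A)$ for all $A\subset X$. The second is that a graph carrying a fractional matching of size $s$ with $\partial\om\le1$ contains an ordinary matching with at least $s$ edges.

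\subsection{Robustly matchable weightings}

The following is a weighted version, inside a single component, of the robust matchability in~\cite{KLLP}.

\begin{defn}
A weighting $\mu$ with $\mu(X)=\mu(Y)$ is \emph{$\gamma$-robustly matchable} if there is one component that carries a $(\mu-b)$-matching for every weighting $b\le\gamma\mu$ with $b(X)=b(Y)$.
\end{defn}

We find such weightings on expanders, which we extract by maximising a density in the manner of Koml\'os and Szemer\'edi~\cite{KS}. For the rest of the paper, put
\[ \gamma=\frac1{40\ell}\qquad\text{and}\qquad q=\frac{m}{400r}. \]

\begin{lem}\label{lem:robust}
Let $R$ be a $\delta$-complete $r$-edge-coloured bipartite graph, where $\delta\le r^{-10}$. Let $X'\subset X$ and $Y'\subset Y$ have size at least $m/2$. Then there is a $\gamma$-robustly matchable weighting $\mu\le1/2$, supported on $X'\cup Y'$, with $\mu(X)=\mu(Y)=q$.
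\end{lem}

\begin{proof}
There are at least $m^2/5$ edges between $X'$ and $Y'$. So some colour contains a subgraph $F_0$ of $R[X',Y']$ with minimum degree at least $k=m/(10r)$. Write $\vol(S)=\sum_{v\in S}\deg_{F_0}(v)$, and let $e(\cdot)$ count edges of $F_0$. Put $\theta=1/\ell$, and choose a non-empty $S\subset V(F_0)$ maximising $e(S)/\vol(S)^{1+\theta}$. Let $F=F_0[S]$ and $\rho=e(S)/\vol(S)$. Then
\begin{equation}\label{eq:max}
e(T)\le\rho\vol(T)\left(\frac{\vol(T)}{\vol(S)}\right)^{\theta}\qquad\text{for every }T\subset S.
\end{equation}
Taking $T=S\sm\{v\}$ shows that $\deg_F(v)\ge\rho\deg_{F_0}(v)\ge\rho k$. Hence $|S|\ge2\rho k$ and $\vol(S)\ge2\rho k^2$. Comparing $S$ with $V(F_0)$, whose volume is at most $2m^2$, gives $2\rho\ge(\rho/(100r^2))^{\theta}$. Since $r^{\theta}=e$ and $r$ is large, it follows that $\rho\ge1/20$.

If $\vol(T)\le\vol(S)/2$, then applying \eqref{eq:max} to $T$ and to $S\sm T$ yields
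\begin{equation}\label{eq:expand}
e(T,S\sm T)\ge\rho(1-2^{-\theta})\vol(T)\ge\gamma\vol(T).
\end{equation}
In particular, $F$ is connected.

Define $\mu(v)=q\deg_F(v)/e(S)$ on $S$, and $\mu=0$ elsewhere. Counting the edges at the neighbours of $v$ gives $e(S)\ge\deg_F(v)\cdot k/20$, so $\mu(v)\le20q/k=1/2$.

Let $b\le\gamma\mu$ satisfy $b(X)=b(Y)$. We check Hall's condition for $\mu-b$ in $F$. Take $A\subset S\cap X$, and put $B=N_F(A)$ and $T=A\cup B$. By \eqref{eq:expand},
\[ \mu(B)-\mu(A)=\frac{q}{e(S)}\,e(T,S\sm T)\ge\gamma\min\{\mu(T),\mu(S\sm T)\}. \]
On the other hand, $b(B)-b(A)$ is at most $\gamma\mu(T)$. It also equals $b(X\sm A)-b(Y\sm B)$, so it is at most $\gamma\mu(S\sm T)$. Therefore $(\mu-b)(B)\ge(\mu-b)(A)$, as required.
\end{proof}

\subsection{Cycle covers in very unbalanced bipartite graphs}

Lemmas of the next type go back to~\cite{EGP}, and a version with $O(r)$ cycles appears in~\cite{GRSS2}. We include a short proof of the form that we need.

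\begin{lem}\label{lem:unbalanced}
Consider an $r$-edge-coloured complete bipartite graph with parts $U$ and $B$, where $|B|\ge r^{3r^2}|U|$. Then at most $r$ disjoint monochromatic cycles cover $U$ and use exactly $|U|$ vertices of $B$.
\end{lem}

\begin{proof}
Start with $P=B$. Call $u\in U$ \emph{$c$-dense} if $|N_c(u)\cap P|\ge|P|/r$. As long as some colour $c$ has fewer than $2r$ hubs and some non-hub $u$ is $c$-dense, declare $u$ a hub of colour $c$ and replace $P$ by $N_c(u)\cap P$. At the end, $|P|\ge r^{-2r^2}|B|\ge4r|U|$, and every hub is joined to all of $P$ in its colour. Assign each non-hub to a colour in which it is dense. That colour has $2r$ hubs.

We join vertices of $U$ through unused vertices of $P$, using $|U|$ of them in total. So each non-hub always has at least $3|P|/(4r)$ unused neighbours in $P$ in its colour. For each colour $c$, regard the non-hubs assigned to $c$ as one-vertex paths. Merge two paths whenever they have ends with a common unused neighbour in $P$ in colour $c$. When this is no longer possible, fewer than $2r$ paths remain. Order these paths and the hubs of colour $c$ cyclically, so that each path is followed by a hub, and join consecutive items through unused vertices of $P$. This gives one cycle of colour $c$, which is an edge if the only item is one hub.
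\end{proof}

\section{Main proof}

We deduce Theorem~\ref{thm:main} from the following result about matchings, which is proved in Section~\ref{sec:struct}.

\begin{thm}\label{thm:struct}
There is a function $f(r)=r\log r+O(r\log\log r)$ with the following property. Let $R$ be a $\delta$-complete $r$-edge-coloured bipartite graph with parts of size $m$, where $\delta\le r^{-10}$. Then the union of at most $f(r)$ components of $R$ contains a matching with at least $(1-2\delta)m$ edges.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first cover almost all vertices.

\begin{claim}\label{cla:almost}
Let $\xi>0$, and let $n$ be large in terms of $r$ and $\xi$. Every $r$-edge-coloured $K_{n,n}$ contains at most $f(r)$ disjoint monochromatic cycles that leave the same number of vertices, at most $\xi n$, uncovered in each part.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:reg} with $d\ll\xi,1/r$, and apply Theorem~\ref{thm:struct} to $R$ with $\delta=3rd$. For each edge $e$ of the resulting matching, choose typical vertices $u_e$ and $v_e$, one in each of its clusters.

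For each component used by the matching, list its matching edges cyclically as $e_1,\dots,e_s$. Join $v_{e_i}$ to $u_{e_{i+1}}$ by Lemma~\ref{lem:connect}, avoiding all other vertices chosen so far. Altogether this uses at most $6m^2\le\eps N$ vertices. Then, for each matching edge $e$, Lemma~\ref{lem:long} gives a $u_e$-$v_e$-path that is otherwise disjoint from the connecting paths and misses at most $30\eps N$ vertices of each of the two clusters. We obtain one cycle for each component. These cycles meet the two parts equally, and they miss at most $(6rd+32\eps)n\le\xi n$ vertices of each.
\end{proof}

Now apply Lemma~\ref{lem:reg} to the given colouring, with parameters $M,\eps,d$ depending only on $r$, and take the pair corresponding to any edge of $R$. Its clusters have size $N\ge n/(2M)$. Delete $\lceil\eps N\rceil$ vertices from each cluster, including all those that are not typical. The remaining pair $(A,B)$ has minimum degree at least $3dN/4$. By Lemma~\ref{lem:long}, applied to the ends of an edge, it has a monochromatic Hamilton cycle after any deletion of equally many vertices, at most $dN/4$, from $A$ and from $B$.

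Apply Claim~\ref{cla:almost} to the rest of the graph, with $\xi=d/(8Mr^{3r^2})$. Let $U_A$ and $U_B$ be the uncovered sets in the parts containing $A$ and $B$. Use Lemma~\ref{lem:unbalanced} for $(U_A,B)$ and for $(U_B,A)$. This covers $U_A\cup U_B$ by at most $2r$ cycles, which use $|U_A|=|U_B|\le dN/4$ vertices from each of $A$ and $B$. One more cycle covers what is left of $A\cup B$. In total we have at most $f(r)+2r+1$ cycles.
\end{proof}

\section{The structural theorem}\label{sec:struct}

Throughout this section, $R$ is as in Theorem~\ref{thm:struct}, with parts $X$ and $Y$.

\subsection{Blocks}

Gy\'arf\'as~\cite{Gya} proved that an $r$-edge-coloured complete bipartite graph has a component containing a $1/r$ fraction of its vertices. We need a weighted version that counts only vertices of substantial degree.

\begin{lem}\label{lem:heavy}
Let $1/\ell\le\eta\le1/2$, and let $u\le1$ be a weighting such that $P=u(X)$ and $Q=u(Y)$ are at least $m/r^2$. Put $D=\eta\min\{P,Q\}/(4r)$. Call a vertex $v$ of a component $C$ \emph{heavy in $C$} if $u(N_C(v))\ge D$. Then there is a component whose heavy vertices have total $u$-mass at least $(1-\eta)|u|/r$.
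\end{lem}

\begin{proof}
Give each pair $(x,y)\in X\times Y$ the mass $u(x)u(y)$. The non-edges have mass at most $\delta mP\le\eta PQ/2$. The edges with an end that is not heavy in their component have mass at most $rD(P+Q)\le\eta PQ/2$.

Let $a_C$ and $b_C$ be the masses of the heavy vertices of $C$ in $X$ and in $Y$. Then $\sum_Ca_Cb_C\ge(1-\eta)PQ$, while $\sum_Ca_C\le rP$ and $\sum_Cb_C\le rQ$. Let $W=\max_C(a_C+b_C)$. Since
\[ (a+b)(aQ^2+bP^2)-ab(P+Q)^2=(aQ-bP)^2\ge0, \]
we get
\[ (1-\eta)PQ\le W\sum_C\frac{a_CQ^2+b_CP^2}{(P+Q)^2}\le\frac{WrPQ}{P+Q}. \]
Thus $W\ge(1-\eta)(P+Q)/r$.
\end{proof}

Put $L=4\ell^2$.

\begin{defn}
A non-zero weighting $g$ is a \emph{block} if there is a component $C$ with the following property. For every weighting $g'\le g$ with $|g'|\le|g|/L$, the component $C$ carries a fractional matching $\om$ with $g'\le\partial\om\le g$.
\end{defn}

\begin{lem}\label{lem:block}
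Let $u\le1$ be a weighting such that $P=u(X)$ and $Q=u(Y)$ are at least $m/r^2$.
\begin{enumerate}
\item[\upshape(a)] Some component carries a fractional matching $\om$ of size at least $\min\{P,Q\}/(8r)$ with $\partial\om\le u$.
\item[\upshape(b)] If $P,Q\ge|u|/\ell$, then there is a block $g\le u$ with $|g|=(1-1/\ell)|u|/r$.
\end{enumerate}
\end{lem}

\begin{proof}
Take the component $C$ given by Lemma~\ref{lem:heavy}, with $\eta=1/2$ for (a) and $\eta=1/\ell$ for (b). Let $\om_0$ be a fractional matching of maximum size in $C$ with $z:=\partial\om_0\le u$. Call $v$ \emph{saturated} if $z(v)=u(v)$. By maximality, all neighbours in $C$ of an unsaturated vertex are saturated. Hence
\begin{equation}\label{eq:sat}
z(N_C(v))\ge D\qquad\text{for every heavy unsaturated vertex }v.
\end{equation}

For (a), if there is a heavy unsaturated vertex, then $\om_0$ has size at least $D=\min\{P,Q\}/(8r)$. Otherwise $|z|\ge|u|/(2r)$, and $\om_0$ has size at least $|u|/(4r)$.

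For (b), put $W=(1-1/\ell)|u|/r$, and note that $D\ge|u|/(4\ell^2r)\ge W/L$. If $|z|\ge W$, then a suitable multiple of $z$ is the required block. Otherwise, increase $z$ at heavy vertices to obtain $g$ with $z\le g\le u$ and $|g|=W$. We show that $g$ is a block.

Let $g'\le g$ have mass at most $W/L\le D$. Put $t(v)=\min\{1,g'(v)/z(v)\}$ wherever $z(v)>0$, and multiply each non-zero value $\om_0(xy)$ by $\max\{t(x),t(y)\}$. The resulting fractional matching has degree function between $\min\{g',z\}$ and $z$, and size at most $|\min\{g',z\}|$.

Now take in turn the vertices $v$ with $g'(v)>z(v)$. Each is heavy and unsaturated, so no two of them are adjacent in $C$. Add a total of $g'(v)-z(v)$ to the edges of $C$ at $v$, keeping the degree of each neighbour $w$ at most $z(w)$. This is possible by \eqref{eq:sat}, because the size of the fractional matching never exceeds $|g'|\le D$. The final degree function lies between $g'$ and $g$.
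\end{proof}

\subsection{Proof of Theorem~\ref{thm:struct}}

It is enough to find a fractional matching of size at least $(1-2\delta)m$, with degrees at most $1$, that is carried by $r\ell+O(r\log\ell)$ components.

\paragraph{The reservoir.}
Apply Lemma~\ref{lem:robust} $r$ times, each time to the vertices on which the weightings found so far sum to at most $1/2$. This excludes at most $2rq=m/200$ vertices of each part. We obtain $\gamma$-robustly matchable weightings $\mu_1,\dots,\mu_r$, each of mass $q$ on each side, whose sum $\mu$ satisfies $\mu\le1$. Put
\[ \beta=\frac\gamma\ell\qquad\text{and}\qquad K=\beta\mu(X)=\beta\mu(Y)=\frac{m}{16000\ell^2}. \]

We maintain a weighting $\kappa$, the \emph{spare capacity}, which is initially $\beta\mu$. To \emph{drain} a weighting $h$ on $X$ means to choose a fractional matching whose degree function equals $h$ on $X$ and is at most $\kappa$ on $Y$, and to reduce $\kappa$ on $Y$ by these degrees. Weightings on $Y$ are drained symmetrically. The total mass that we drain will be at most $K/(2\ell)$, so at all times $\kappa(X),\kappa(Y)\ge K/2$.

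\begin{claim}\label{cla:drain}
At any time, and for any weighting $w$ on $X$, there is a set $T\subset X$ with $w(T)\ge(1-2/\ell)w(X)/r$ such that every weighting on $T$ of mass at most $K/(2\ell r)$ can be drained within one component. The same holds for $Y$.
\end{claim}

\begin{proof}
Call a colour $c$ \emph{rich} at $x$ if $\kappa(N_c(x))\ge\kappa(Y)/(\ell r)$. Choose $y\in Y$ with probability proportional to $\kappa(y)$. For each $x$, the probability that $xy$ is an edge whose colour is rich at $x$ is at least $1-1/\ell-\delta m/\kappa(Y)\ge1-2/\ell$. So there are $y$ and $c$ for which
\[ T=\{x\in N_c(y): c\text{ is rich at }x\} \]
has the required $w$-mass. Each $x\in T$ has $\kappa(N_c(x))\ge K/(2\ell r)$. Hence we can drain greedily, one vertex at a time, within the component of colour $c$ containing $y$.
\end{proof}

Given weightings $h$ and $w$ on one side, a \emph{draining step for $h$ with priorities $w$} is the following operation. Take $T$ from Claim~\ref{cla:drain}. If $h(T)\le K/(2\ell r)$, drain the restriction of $h$ to $T$. Otherwise, drain a part of this restriction of mass exactly $K/(2\ell r)$, and call the step \emph{full}. Each step uses one component. There are at most $r$ full steps in the whole proof, so we leave them out of the counts below.

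\paragraph{Stage 1: a greedy start.}
Let $u=1-\mu$. While $|u|>K/(2\ell)$, take a fractional matching from Lemma~\ref{lem:block}(a) and subtract its degree function from $u$. We always have $u(X)=u(Y)$, and each step multiplies $|u|$ by at most $1-1/(8r)$. So this stage uses $O(r\log\ell)$ components. Everything that we drain later is part of the resulting weighting $u$, and no part is drained twice. This justifies the bound $K/(2\ell)$ above.

\paragraph{Stage 2: removing blocks.}
While $|u|\ge K/(2r)$, proceed as follows. If both sides have $u$-mass at least $|u|/\ell$, take a block from Lemma~\ref{lem:block}(b) and subtract it from $u$. The lemma applies because $K/(2\ell r)\ge m/r^2$. Otherwise, one side has $u$-mass at least $(1-1/\ell)|u|$. Let $h$ be the restriction of $u$ to that side, perform a draining step for $h$ with priorities $h$, and subtract the drained part from $u$.

Each step that is not full multiplies $|u|$ by at most $1-(1-3/\ell)/r$. As $|u|\le K/2$ at the start, the number of these steps is at most
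\[ \frac{r\log r}{1-3/\ell}+1=r\ell+O(r). \]
Each accounts for one component. Let $g_1,\dots,g_J$ be the blocks obtained, so that $J\le2r\ell$.

\paragraph{Stage 3: matching the blocks.}
The next claim is what makes it affordable to use blocks in place of matchings.

\begin{claim}\label{cla:trim}
With $O(r\log\ell)$ draining steps, we can drain parts of the blocks so that the undrained part $g_i'$ of each $g_i$ has mass at most $|g_i|/L$.
\end{claim}

\begin{proof}
We treat $X$; the side $Y$ is symmetric. Let $h_i$ be the part of $g_i$ on $X$ that has not yet been drained, and put $\varphi_i=|h_i|/|g_i|\le1$. Call $i$ \emph{active} if $\varphi_i>1/(2L)$. Our aim is to make every index inactive. For an integer $p\ge1$, consider
\[ \Phi_p=\sum_{i\text{ active}}\varphi_i^p, \]
which never increases. A \emph{$p$-step} is a draining step for $\sum h_i$ with priorities $\sum\varphi_i^{p-1}h_i/|g_i|$, both sums being over the active indices. The priorities have mass $\Phi_p$. So if a $p$-step is not full and drains the proportion $x_i$ of $h_i$, then
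\begin{equation}\label{eq:pstep}
\sum_{i\text{ active}}\varphi_i^px_i\ge\frac{\Phi_p}{2r}.
\end{equation}

Fix $p=\lceil\ell\rceil$. First perform $1$-steps until at most $r/(2Lp)$ indices are active. Initially $\Phi_1\le2r\ell$, and $\Phi_1\ge r/(4L^2p)$ as long as we continue. By \eqref{eq:pstep}, each step that is not full multiplies $\Phi_1$ by at most $1-1/(2r)$. So there are $O(r\log\ell)$ such steps.

Next perform $p$-steps until no index is active, and consider those that are not full. If $x_i>1/p$ for some active $i$, then $\varphi_i$ drops by more than $1/(2Lp)$. This happens at most $2Lp$ times for each index, and hence at most $r$ times in total.

In every other step, $(1-x_i)^p\le1-px_i/2$ for all active $i$. By \eqref{eq:pstep}, such a step multiplies $\Phi_p$ by at most $1-p/(4r)$. We start with $\Phi_p\le r$, and $\Phi_p>(2L)^{-p}$ while any index is active. So the number of these steps is at most
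\[ \frac{4r}{p}\bigl(\log r+p\log(2L)\bigr)+1=O(r\log\ell).\qedhere \]
\end{proof}

By the definition of a block, the component of $g_i$ carries a fractional matching $\om_i$ with $g_i'\le\partial\om_i\le g_i$. At a vertex $v$, the excess $\sum_i(\partial\om_i-g_i')(v)$ is at most the amount drained from $v$ in Claim~\ref{cla:trim}. We cancel it by scaling down the edges along which $v$ was drained there. This only frees capacity. All blocks are now covered exactly.

\paragraph{Stage 4: the remaining vertices.}
We have $|u|<K/(2r)$. Choose fractional matchings $\psi_1,\dots,\psi_r$ of maximum total size such that $\psi_c$ has colour $c$, each $\partial\psi_c$ is at most $u$ on $X$, and $\sum_c\partial\psi_c\le\kappa$ on $Y$. Their total size is less than $K/2$, so some $y\in Y$ has capacity left. If $x\in N_c(y)$, then $\partial\psi_c(x)=u(x)$, since otherwise we could increase $\psi_c(xy)$.

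For each $c$, keep only the edges of $\psi_c$ that meet $N_c(y)$. This drains the restriction of $u$ to $N(y)$, using only the at most $r$ components that contain $y$. Do the same with the sides exchanged. The part $u^*$ of $u$ that remains has mass at most $\delta m$ on each side.

\paragraph{Stage 5: balancing the reservoir.}
The sum of all fractional matchings chosen so far has degree function
\[ 1-\mu-u^*+b, \]
where $b\le\beta\mu$ is the capacity that has been used. Write $b=\sum_{i=1}^rb_i$ with $b_i\le\beta\mu_i$, and put $s_i=b_i(X)-b_i(Y)$. A degree function has equal mass on the two sides, so
\begin{equation}\label{eq:sum}
\Bigl|\sum_is_i\Bigr|=|u^*(X)-u^*(Y)|\le\delta m.
\end{equation}

\begin{claim}\label{cla:balance}
By adding fractional matchings in $O(r)$ components, and distributing their degrees among the $b_i$, we can make all non-zero $s_i$ have the same sign while keeping $b_i\le\gamma\mu_i$ and $b_i(X),b_i(Y)\le\beta q$.
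\end{claim}

\begin{proof}
Let $I^-$ and $I^+$ be the sets of indices with $s_i<0$ and $s_i>0$, and suppose that $t=\min\{|I^-|,|I^+|\}\ge1$. Consider the weighting that equals $\sum_{i\in I^-}(\gamma\mu_i-b_i)$ on $X$ and $\sum_{i\in I^+}(\gamma\mu_i-b_i)$ on $Y$. It has mass at least $t\gamma q/2\ge m/r^2$ on each side. By Lemma~\ref{lem:block}(a), one component carries a fractional matching of size at least $t\gamma q/(16r)$ whose degrees are bounded by this weighting.

Distribute these degrees among the $b_i$, with $i\in I^-$ on $X$ and $i\in I^+$ on $Y$, so that $b_i\le\gamma\mu_i$. If this would reverse the sign of some $s_i$, scale the matching and its distribution down by a common factor, as little as is needed to prevent that. Only the lighter side of each $b_i$ grows, so $b_i(X),b_i(Y)\le\beta q$ still holds. Repeat while $t\ge1$.

At most $r$ steps make some $s_i$ zero. Every other step is unscaled, and reduces
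\[ \sigma=\min\Bigl\{\sum_{i\in I^-}|s_i|,\ \sum_{i\in I^+}|s_i|\Bigr\} \]
by at least $t\gamma q/(16r)$. Note that $\sigma\le t\beta q$. So while $(j-1)\beta q<\sigma\le j\beta q$ we have $t\ge j$, and there are at most $16r\beta/(\gamma j)+1=16r/(\ell j)+1$ such steps in this range. Summing over $j\le r$ gives $O(r)$.
\end{proof}

The sum in \eqref{eq:sum} has not changed, so now $\sum_i|s_i|\le\delta m$. For each $i$, choose a weighting $b_i^*$ of mass $|s_i|$ on the lighter side of $b_i$, such that $b_i+b_i^*\le\gamma\mu_i$. This is possible because $\beta q\le\gamma q$. As $\mu_i$ is $\gamma$-robustly matchable, one component carries a $(\mu_i-b_i-b_i^*)$-matching.

Adding these $r$ fractional matchings, we obtain one with degree function $1-u^*-\sum_ib_i^*$. Its size is at least $(1-2\delta)m$. Stage 2 used $r\ell+O(r)$ components, and everything else used $O(r\log\ell)$. This proves Theorem~\ref{thm:struct}. \qed

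\section{Sharpness for the number of cycles}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $X$ and $Y$ be the parts of $K_{n,n}$, and put $k=\lfloor r/\ell\rfloor$. Split $Y$ into classes $Y_1,\dots,Y_k$ as evenly as possible. Label each $x\in X$ by an injection $\pi_x\colon[k]\to[r]$, using all injections as evenly as possible. Give all edges from $x$ to $Y_i$ the colour $\pi_x(i)$. Since the labels are injective, every path of colour $c$ with at least one edge lies in $Y_i\cup\{x:\pi_x(i)=c\}$ for a single index $i$.

Consider a partition into $t$ monochromatic paths. We may assume that $t\le r\ell$. Let $C_i$ be the set of colours of the paths with at least one edge that meet $Y_i$, so that $\sum_i|C_i|\le t$. Call $i$ \emph{crowded} if $|C_i|>r/\ell$. At most $\ell^2$ indices are crowded.

Call an injection $\pi$ \emph{elusive} if $\pi(i)\notin C_i$ for every $i$ that is not crowded. A vertex of $X$ with an elusive label either forms a path by itself or lies on a path that meets a crowded class. A path has at most one more vertex in $X$ than in $Y$, so at most $\ell^2\lceil n/k\rceil+t$ vertices have elusive labels. As $n$ is large, the proportion of elusive injections is therefore at most $2\ell^3/r$.

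Now reveal a uniformly random injection one value at a time. Each value is uniform on a set of at least $r-k$ colours. If $i$ is not crowded, then $|C_i|/(r-k)\le2/\ell$. Using $1-x\ge e^{-x(1+x)}$ for $0\le x\le1/2$, we see that the proportion of elusive injections is at least
\[ \prod_{i\text{ not crowded}}\Bigl(1-\frac{|C_i|}{r-k}\Bigr)\ge\exp\Bigl(-\frac{t}{r-k}\Bigl(1+\frac2\ell\Bigr)\Bigr)\ge\exp\Bigl(-\frac tr\Bigl(1+\frac4\ell\Bigr)\Bigr)\ge e^{-t/r-4}. \]
Comparing the two bounds gives $t\ge r(\ell-3\log\ell-5)$.
\end{proof}

\end{document}
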